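\documentclass[11pt,a4paper]{article}
\usepackage{amsmath,amssymb}
\usepackage[margin=3cm]{geometry}
\usepackage{enumerate}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{observation}[theorem]{Observation}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{problem}{Problem}[section]
\newenvironment{proof}{\noindent {\it Proof:~}}{\hfill $\Box$\smallskip\par}

\begin{document}

\title{On clique covers of even-hole-free graphs\\ and colorings of buoys}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A clique cover of a graph is a partition of its vertices into cliques. A buoy is a ring of at least five cliques in which only consecutive cliques touch. Cameron, Chaplick and Ho\`ang colored (pan, even hole)-free graphs by cutting them along clique cutsets into buoys. We glue buoys along a clique to prove that the minimum clique cover problem is NP-complete for even-hole-free graphs. It stays NP-complete when all holes have the same odd length and all atoms are (pan, even hole)-free, but it is polynomial when the graph itself is (pan, even hole)-free. We also use a single buoy to prove that coloring is NP-complete for $(C_4,5K_1)$-free graphs. This strengthens the known hardness result for $(C_4,P_9)$-free graphs, and shows that coloring $(C_4,H)$-free graphs is NP-complete for all but finitely many graphs $H$.
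\end{abstract}

\section{Introduction}\label{sec:intro}

An induced cycle of length four or more is called a \emph{hole}, and the graphs without holes are the \emph{chordal} graphs. Gavril \cite{Gav72} solved four classical problems on chordal graphs in polynomial time: maximum clique, maximum stable set, minimum coloring and minimum clique cover. All four remain polynomial on perfect graphs \cite{GLS}.

A graph is \emph{even-hole-free} if all its holes have odd length. It is natural to ask which of Gavril's results extend to these graphs; see \cite{Vus} for a survey of the class. Maximum clique does, because a graph with no hole of length four has only $O(n^2)$ maximal cliques \cite{Far}. Stable sets and colorings have been studied at length, see for example \cite{CCH,CGHLS}. To our knowledge, the complexity of the fourth problem has not been determined. We prove that it is NP-complete.

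Our starting point is the work of Cameron, Chaplick and Ho\`ang \cite{CCH}. They enlarge a hole to a ring of cliques, which they call a buoy, and show that in a (pan, even hole)-free graph everything else is complete to the buoy or is attached through a clique cutset. They deduce a coloring algorithm for a larger class $\mathcal C$, defined below. We show that for clique covers the two classes behave differently. The problem is polynomial on (pan, even hole)-free graphs and NP-complete on $\mathcal C$.

Buoys also give a new result on coloring. Kr\'al', Kratochv\'{\i}l, Tuza and Woeginger \cite{KKTW} began the classification of the coloring problem under two forbidden induced subgraphs; see also \cite{GJPS}. When one of the two is $C_4$ and the other is a disjoint union of paths, the only hardness theorem we know is that of Gaspers, Huang and Paulusma \cite{GHP}, for $(C_4,P_9)$-free graphs. It does not apply to any class of bounded stability number. The class of $(C_4,4K_1)$-free graphs was singled out by Lozin and Malyshev \cite{LM}, and polynomial algorithms for subclasses of it are given in \cite{FFHHL,HJT}. We prove that coloring is NP-complete for $(C_4,5K_1)$-free graphs.

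Section~\ref{sec:background} contains the definitions and the statements of our theorems. Section~\ref{sec:buoys} collects the facts about buoys and atoms that we need. Clique covers are treated in Section~\ref{sec:cover} and colorings in Section~\ref{sec:coloring}. Section~\ref{sec:conclusion} lists some open problems.

\section{Background and results}\label{sec:background}

We write $C_t$, $P_t$ and $tK_1$ for the cycle, the path and the edgeless graph on $t$ vertices. A graph is \emph{$H$-free} if no induced subgraph of it is isomorphic to $H$. A \emph{pan} consists of a hole together with one further vertex that has exactly one neighbor on the hole. Every pan contains an induced claw $K_{1,3}$. For a set $D$ of vertices, $N(D)$ is the set of vertices outside $D$ with a neighbor in $D$. Two disjoint sets are \emph{complete} to each other if all edges between them are present, and \emph{anticomplete} if none is.

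Let $\theta(G)$ be the least number of cliques that cover the vertices of $G$. For $S\subseteq V(G)$ we write $\theta(S)$ for $\theta(G[S])$. Given $G$ and an integer $k$, the problem \textsc{Clique Cover} asks whether $\theta(G)\le k$, and \textsc{Coloring} asks whether $G$ has a $k$-coloring. Both are in NP.

A \emph{clique cutset} of a connected graph is a clique whose deletion disconnects it, and an \emph{atom} is a connected graph that has none. A clique cutset can be found in polynomial time if there is one \cite{Tar}. Following \cite{CCH}, $\mathcal C$ is the class of graphs all of whose atoms are (pan, even hole)-free. A hole has no clique cutset, so every graph in $\mathcal C$ is even-hole-free.

For $\ell\ge5$, an \emph{$\ell$-buoy} is a graph whose vertices are partitioned into non-empty cliques $B_0,\dots,B_{\ell-1}$, called \emph{bags}, with the following two properties (subscripts are modulo $\ell$). Every edge lies within a bag or joins consecutive bags. Every vertex of $B_i$ has a neighbor in $B_{i-1}$ and a neighbor in $B_{i+1}$. The buoy is \emph{odd} if $\ell$ is odd. We use the following results.

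\begin{theorem}\label{thm:cch}{\rm \cite{CCH}}
\begin{enumerate}[(i)]
\item Every $C_4$-free buoy is a circular-arc graph.
\item Every (pan, even hole)-free atom is a clique, or consists of an odd buoy $B$ and a possibly empty clique $U$ complete to $B$.
\item Let $B$ be an induced odd buoy in a (pan, even hole)-free graph, and let $x\notin B$. If $x$ has a neighbor in $B$ and its neighbors in $B$ lie in at most two bags, then $N(x)\cap B=B_i\cup B_{i+1}$ for some $i$.
\end{enumerate}
\end{theorem}

Our main result is the following.

\begin{theorem}\label{thm:main}
\textsc{Clique Cover} is NP-complete for even-hole-free graphs. More precisely, for every odd $\ell\ge5$ it is NP-complete for the graphs in $\mathcal C$ all of whose holes have length $\ell$.
\end{theorem}

Graphs with a single hole length are studied in \cite{Cook}. Theorem~\ref{thm:main} completes the classification of \textsc{Clique Cover} under any restriction on hole lengths.

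\begin{corollary}\label{cor:lengths}
Let $L$ be a set of integers, each at least four, and consider the graphs all of whose holes have their length in $L$. On this class, \textsc{Clique Cover} is polynomial if every member of $L$ is even and at least six, and NP-complete otherwise.
\end{corollary}

In Theorem~\ref{thm:main}, the pans can be excluded from the atoms but not from the whole graph, unless P $=$ NP.

\begin{theorem}\label{thm:pan}
\textsc{Clique Cover} can be solved in polynomial time for (pan, even hole)-free graphs.
\end{theorem}

We turn to coloring. A buoy is a \emph{ring} if the closed neighborhoods of the vertices in each bag form a chain under inclusion. The buoys of \cite{CCH} are rings, and Maffray, Penev and Vu\v{s}kovi\'c \cite{MPV} color all rings in polynomial time. General $C_4$-free buoys are different.

\begin{theorem}\label{thm:color}
\textsc{Coloring} is NP-complete for $(C_4,5K_1)$-free $5$-buoys. In particular, it is NP-complete for $(C_4,5K_1)$-free circular-arc graphs.
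\end{theorem}

Since $P_9$ contains an induced $5K_1$, this implies the hardness theorem of \cite{GHP}. It also implies the NP-completeness of coloring circular-arc graphs, which is due to Garey, Johnson, Miller and Papadimitriou \cite{GJMP}.

\begin{corollary}\label{cor:H}
\textsc{Coloring} is NP-complete for $(C_4,H)$-free graphs, except possibly when $H$ is a disjoint union of paths with no stable set of size five. In particular, it is NP-complete whenever $H$ has at least nine vertices.
\end{corollary}

\section{Properties of buoys and atoms}\label{sec:buoys}

A buoy has at least five bags, so each of its cliques lies in two consecutive bags. We first give a test for $C_4$-freeness. Call two disjoint cliques \emph{nested} if the neighborhoods in one of them of the vertices of the other form a chain under inclusion.

\begin{observation}\label{obs:square}
A $5$-buoy in which every two consecutive bags are nested is $C_4$-free.
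\end{observation}
\begin{proof}
Suppose $Q$ is an induced $C_4$. If $Q$ has a vertex in $B_{i-1}$ and a vertex in $B_{i+1}$, then these are opposite on $Q$. The other two vertices of $Q$ are their common neighbors, so both lie in $B_i$ and are adjacent, a contradiction. Hence $Q$ lies in two consecutive bags, with two vertices in each. The two vertices in either bag then have incomparable neighborhoods in the other bag, a contradiction.
\end{proof}

The next observation is a standard property of the clique cutset decomposition.

\begin{observation}\label{obs:end}
In a non-empty graph $G$, one can find in polynomial time a non-empty connected set $D$ such that $N(D)$ is a possibly empty clique and $G[D\cup N(D)]$ is an atom.
\end{observation}
\begin{proof}
Start with a component $D$ of $G$. Suppose $N(D)$ is a clique and $F=G[D\cup N(D)]$ has a clique cutset $S$. The clique $N(D)$ meets at most one component of $F-S$, so some component $D'$ of $F-S$ is contained in $D$. We have $D'\ne D$, since every vertex of $N(D)$ has a neighbor in $D$. Also $N(D')\subseteq S$. Replace $D$ by $D'$ and repeat.
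\end{proof}

When pans are excluded, the rest of the graph sees such an atom in a very simple way.

\begin{lemma}\label{lem:twins}
Let $G$ be (pan, even hole)-free, let $D$ be as in Observation~\ref{obs:end}, and let $K=N(D)$. Suppose the atom $G[D\cup K]$ consists of an odd buoy $B$ and a clique $U$ complete to $B$. Then all vertices of $K\cap B$ have the same closed neighborhood in $G-D$.
\end{lemma}
\begin{proof}
Since $K$ is a clique, it suffices to consider a vertex $x\notin D\cup K$ with a neighbor in $K\cap B$. As $x$ has no neighbor in $D$, the set $N(x)\cap B$ is contained in the clique $K\cap B$, which lies in two consecutive bags. By Theorem~\ref{thm:cch}(iii), $N(x)\cap B$ is the union of these two bags. So $x$ is adjacent to all of $K\cap B$.
\end{proof}

\section{Clique covers of even-hole-free graphs}\label{sec:cover}

\subsection{Gluing buoys along a clique}

Delete two consecutive bags from an odd buoy whose consecutive bags are complete to each other. A minimum clique cover of what remains can be extended to cover either deleted bag, but not both. Lemma~\ref{lem:twins} shows that this choice is invisible in a (pan, even hole)-free graph. In the class $\mathcal C$ it can represent a Boolean variable. Apart from this, the reduction follows the usual pattern, with one gadget for each variable and one vertex for each clause.

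Fix $\ell=2h+1$ with $h\ge2$. Let $\Phi$ be an instance of 3-SAT with variables $x_1,\dots,x_n$. We may assume that no clause contains both a variable and its negation, and that every variable occurs with both signs. Construct a graph $G(\Phi)$ as follows.
\begin{itemize}
\item Take a clique $K$ whose vertices are the clauses. Let $K_i^+$ and $K_i^-$ be the sets of clauses containing $x_i$ and $\neg x_i$, respectively. These two sets are disjoint.
\item For each $i$, take a new path $R_i$ on $2h-1$ vertices, with ends $u_i^+$ and $u_i^-$.
\item Join $u_i^+$ to all of $K_i^+$, and join $u_i^-$ to all of $K_i^-$.
\end{itemize}

\begin{lemma}\label{lem:class}
Every hole of $G(\Phi)$ has length $\ell$, and $G(\Phi)\in\mathcal C$.
\end{lemma}
\begin{proof}
The graph $G(\Phi)-K$ is a forest and $K$ is a clique. So a hole meets $K$ in one vertex or in two consecutive vertices, and the rest of the hole is a subpath of some $R_i$ with at least two vertices. Both ends of this subpath have neighbors in $K$, so the subpath is all of $R_i$. Since $u_i^+$ and $u_i^-$ have no common neighbor in $K$, the hole has two vertices in $K$. Its length is $(2h-1)+2=\ell$.

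Now let $F$ be an induced subgraph that is an atom and is not contained in $K$. Then $F$ meets exactly one path $R_i$, for otherwise $F-K$ would be disconnected. Likewise $F$ contains no vertex of $K-(K_i^+\cup K_i^-)$, for otherwise $F-(K_i^+\cup K_i^-)$ would be disconnected. So $F$ lies in the $\ell$-buoy whose bags are $K_i^+$, the single vertices of $R_i$, and $K_i^-$. In this buoy every neighborhood is a union of two cliques. Thus $F$ is claw-free, and hence pan-free.
\end{proof}

\begin{lemma}\label{lem:sat}
The formula $\Phi$ is satisfiable if and only if $\theta(G(\Phi))\le nh$.
\end{lemma}
\begin{proof}
Suppose $\Phi$ has a satisfying assignment. If $x_i$ is true, take the clique $\{u_i^+\}\cup K_i^+$ and cover the other $2h-2$ vertices of $R_i$ by $h-1$ edges. If $x_i$ is false, do the same with $u_i^-$ and $K_i^-$. These $nh$ cliques cover every path. They also cover $K$, since every clause has a true literal.

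Conversely, consider a partition into at most $nh$ cliques. No clique meets two of the paths, and each path needs at least $h$ cliques. So each path meets exactly $h$ of the cliques, and every clique meets a path. Call an end of a path \emph{active} if its clique contains a clause. The clique of an active end contains no other vertex of the path, because only the ends have neighbors in $K$ and the ends are non-adjacent. If both ends of $R_i$ were active, its $2h-3$ interior vertices would need $h-1$ further cliques, making $h+1$ in all. So at most one end of $R_i$ is active.

Set $x_i$ to true if and only if $u_i^+$ is active. Every clause shares its clique with an active end, and the corresponding literal is true and belongs to that clause.
\end{proof}

Lemmas~\ref{lem:class} and~\ref{lem:sat} prove Theorem~\ref{thm:main}. We now prove Corollary~\ref{cor:lengths}.

\medskip
\begin{proof}
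If $L$ contains an odd number, apply Theorem~\ref{thm:main}.

Suppose $4\in L$. Coloring is NP-complete for graphs of girth at least six \cite{KL}. The complement of such a graph has no hole of length five or more, since the complement of such a hole is a $C_5$ or contains a triangle. Colorings of a graph are clique covers of its complement, so the problem is NP-complete.

In the remaining case the graphs have no odd hole and no $C_4$. The complement of $C_5$ is $C_5$, and the complement of a longer hole contains an induced $C_4$. So the graphs are perfect by the strong perfect graph theorem \cite{CRST}, and \cite{GLS} applies.
\end{proof}

\subsection{An algorithm for (pan, even hole)-free graphs}

Let $G$ be a non-empty (pan, even hole)-free graph. Let $D$ be as in Observation~\ref{obs:end}, and put $K=N(D)$ and $A=D\cup K$. If $A$ is not a clique, write $A=B\cup U$ as in Theorem~\ref{thm:cch}(ii). Then $U$ is the set of vertices of $A$ adjacent to all other vertices of $A$.

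\begin{lemma}\label{lem:rec}
If $\theta(A)=\theta(D)$, then $\theta(G)=\theta(D)+\theta(G-A)$. Otherwise $A$ is not a clique, and $\theta(G)=\theta(D)+\theta(G')$, where $G'=G-D-(K\cap U)$.
\end{lemma}
\begin{proof}
Put $t=\theta(D)$ and fix a minimum clique cover of $G$. Call a clique of this cover \emph{inner} if it meets $D$, and \emph{outer} otherwise. There are at least $t$ inner cliques, and they all lie in $A$. So the outer cliques cover $G-A$, which gives $\theta(G)\ge t+\theta(G-A)$. If $\theta(A)=t$, then equality clearly holds.

Suppose $\theta(A)>t$. Then $A$ is not a clique. The set $K\cap U$ can be added to any clique of $A$, so $\theta(G)\le t+\theta(G')$. For the reverse inequality we distinguish two cases.

If there are more than $t$ inner cliques, then the outer cliques together with the clique $K$ cover $G'$. Thus $\theta(G')\le\theta(G)-(t+1)+1$.

If there are exactly $t$ inner cliques, then they miss a vertex $v\in K\cap B$. Indeed, otherwise we could add $K\cap U$ to one of them and cover $A$ by $t$ cliques. Let $Q$ be the outer clique containing $v$. By Lemma~\ref{lem:twins}, $Q\cup(K\cap B)$ is a clique. After this enlargement the outer cliques cover $G'$, so $\theta(G')\le\theta(G)-t$.
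\end{proof}

Now we can prove Theorem~\ref{thm:pan}.

\medskip
\begin{proof}
By Theorem~\ref{thm:cch}(i) and (ii), each of $G[A]$ and $G[D]$ is a clique, or becomes a non-empty circular-arc graph when the vertices of $U$ are deleted. In the second case the deletion does not change $\theta$. A circular-arc representation, and from it a minimum clique cover, can be found in polynomial time \cite{McC,Gav74}. So we can compute $\theta(A)$ and $\theta(D)$. Lemma~\ref{lem:rec} then reduces the problem to one proper induced subgraph of $G$, and we repeat.
\end{proof}

\section{Coloring $C_4$-free buoys}\label{sec:coloring}

In a $C_4$-free buoy, a bag is ordered by its neighborhoods in the preceding bag, and also by its neighborhoods in the following bag. In a ring these two orders agree. We make them unrelated. We first define a labeling problem on two linear orders, and then realize it in a buoy. The labeling problem was suggested by the three-color tomography problem of D\"urr, Gui\~nez and Matamala \cite{DGM}, but we do not use their theorem.

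\subsection{A labeling problem}

Consider a linearly ordered set of \emph{items}, each carrying a label from $\{1,2,3\}$. A \emph{request} is a pair $(j,t)$, where $j$ is its \emph{label} and $t$ is its \emph{level}. A list of requests is \emph{met} if distinct items can be assigned to the requests so that each request $(j,t)$ receives an item of label $j$ among the first $t$ items. By serving the requests in order of level, we see that this is equivalent to the following condition.
\begin{quote}
For all $j$ and $t$, the number of items of label $j$ among the first $t$ items is at least the number of requests of label $j$ and level at most $t$.
\end{quote}

Satisfiability is NP-complete for formulas in which each clause has two or three literals and each variable occurs at most three times \cite{Tov}. Let $\Psi$ be such a formula. Two occurrences of a variable \emph{conflict} if they have opposite signs. Number the occurrences $1,\dots,N$, variable by variable, so that conflicting occurrences are consecutive. This is possible: when a variable has three occurrences and both signs appear, put the one with the rarer sign in the middle.

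Let $B$ consist of $4N$ items $p_i,q_i,p_i',q_i'$, for $1\le i\le N$. The \emph{first order} on $B$ is
\[
p_1,q_1,p_1',q_1',\quad p_2,q_2,p_2',q_2',\quad\dots,\quad p_N,q_N,p_N',q_N'.
\]
Its requests are $(2,4i-2)$, $(1,4i)$, $(2,4i)$ and $(3,4i)$, for $1\le i\le N$.

The \emph{second order} begins with the $2N$ items
\[
p_1,\quad p_2,p_1',\quad p_3,p_2',\quad\dots,\quad p_N,p_{N-1}',\quad p_N'.
\]
Thus for $i<N$, the item $p_{i+1}$ is in position $2i$ and $p_i'$ is in position $2i+1$. The order continues with one \emph{block} for each clause. The block lists the items $q_i'$ of the occurrences $i$ in the clause, followed by their items $q_i$. The requests of the second order are the following.
\begin{enumerate}[(a)]
\item For each $i<N$, the request $(1,2i)$ if $i$ and $i+1$ conflict, and the request $(1,2i+1)$ otherwise.
\item One request $(1,2N)$ and $N$ requests $(2,2N)$.
\item For each clause with $m$ occurrences, $m$ requests of label $2$. One has as its level the position of the last item $q_i'$ of the block. The other $m-1$ have as their level the position of the last item of the block.
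\end{enumerate}
Each order has $N$ requests of label $1$ and $2N$ requests of label $2$. The first order also has $N$ requests of label $3$. A labeling of $B$ is \emph{good} if the requests of both orders are met. In a good labeling, the labels $1,2,3$ are used exactly $N,2N,N$ times.

\begin{lemma}\label{lem:label}
The formula $\Psi$ is satisfiable if and only if $B$ has a good labeling.
\end{lemma}
\begin{proof}
Suppose we have a good labeling. In the first order, the first $4i$ items include at least $i$, $2i$ and $i$ items of labels $1$, $2$ and $3$, respectively. These numbers add up to $4i$, so they are exact. Hence every quadruple $p_i,q_i,p_i',q_i'$ has the labels $1,2,2,3$ in some order. The request $(2,4i-2)$ now shows that
\begin{equation}\label{eq:one}
\text{$p_i$ or $q_i$ has label $2$.}
\end{equation}
By (a) and (b), the first $2N$ items of the second order include $N$ items of label $1$ and $N$ items of label $2$. So none of them has label $3$, and no later item has label $1$. It follows that for every $i$,
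\begin{equation}\label{eq:two}
\text{$p_i,p_i'$ have the labels $1,2$, and $q_i,q_i'$ have the labels $2,3$, in some order.}
\end{equation}

Call the occurrence $i$ \emph{selected} if $q_i'$ has label $2$. In this case $q_i$ has label $3$ by (\ref{eq:two}), and so $p_i$ has label $2$ by (\ref{eq:one}).

Suppose $i$ and $i+1$ conflict. The second order has $i$ requests of label $1$ and level at most $2i$. Its first $2i$ items are $p_i$, $p_{i+1}$ and the pairs $p_j,p_j'$ with $j<i$. By (\ref{eq:two}), these pairs contain exactly $i-1$ items of label $1$. So $p_i$ or $p_{i+1}$ has label $1$, and thus $i$ and $i+1$ are not both selected.

Next consider a clause, and let $M$ be the number of occurrences in the clauses whose blocks come earlier. By (\ref{eq:two}), exactly $N+M$ items of label $2$ precede its block. There are $N+M+1$ requests of label $2$ whose level is at most the position of the last item $q_i'$ of the block. So the clause has a selected occurrence. Making all selected occurrences true satisfies $\Psi$.

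Conversely, take a satisfying assignment. Give $(p_i,q_i,p_i',q_i')$ the labels $(2,3,1,2)$ if the occurrence $i$ is true, and $(1,2,2,3)$ if it is false. Then (\ref{eq:one}) and (\ref{eq:two}) hold, so the requests of the first order are met.

In the second order, the first $2i+1$ items contain the pairs $p_j,p_j'$ with $j\le i$, and hence $i$ items of label $1$. If $i$ and $i+1$ conflict, then one of them is false, so already the first $2i$ items contain $i$ items of label $1$. The first $2N$ items contain $N$ items of each of the labels $1$ and $2$. Finally, the block of a clause with $m$ occurrences contains $m$ items of label $2$. One of these is an item $q_i'$, since the clause has a true occurrence. So all requests are met.
\end{proof}

\subsection{The buoy}

We construct a graph $G_0$ from five cliques $X,A,B,C,Y$, in this cyclic order. The clique $B$ is the set of items. The clique $A$ has one vertex for each request of the first order, and $C$ has one vertex for each request of the second order. Let $X=X_1\cup X_3$ and $Y=Y_2\cup Y_3$ be disjoint unions with
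\[
|X_1|=|X_3|=|Y_3|=N \quad\text{and}\quad |Y_2|=2N.
\]
The edges between different cliques are exactly the following.
\begin{itemize}
\item A request $(j,t)$ is adjacent to all items except the first $t$ items of its order.
\item In $A$, the requests of label $2$ are complete to $X_1\cup X_3$, and those of label $1$ are complete to $X_3$.
\item In $C$, the requests of label $1$ are complete to $Y_2\cup Y_3$, and those of label $2$ are complete to $Y_3$.
\item The set $X_1$ is complete to $Y$, and $X_3$ is complete to $Y_2$.
\end{itemize}

\begin{lemma}\label{lem:G0}
The graph $G_0$ is $4N$-colorable if and only if $B$ has a good labeling.
\end{lemma}
\begin{proof}
Take a $4N$-coloring. Both $X_1\cup Y_2\cup X_3$ and $X_1\cup Y_2\cup Y_3$ are cliques of size $4N$. So the colors are partitioned into sets $\Gamma_1,\Gamma_2,\Gamma_3$, where $\Gamma_1$ is used on $X_1$, $\Gamma_2$ is used on $Y_2$, and $\Gamma_3$ is used on both $X_3$ and $Y_3$. Every color appears on exactly one item. Give an item the label $j$ if its color is in $\Gamma_j$.

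We claim that every request of label $j$ has its color in $\Gamma_j$. In $A$, the $2N$ requests of label $2$ avoid $\Gamma_1\cup\Gamma_3$, so they use all of $\Gamma_2$. The $N$ requests of label $1$ avoid $\Gamma_3$, so they use all of $\Gamma_1$. This leaves $\Gamma_3$ for the requests of label $3$. In $C$, the $N$ requests of label $1$ avoid $\Gamma_2\cup\Gamma_3$, so they use all of $\Gamma_1$. The requests of label $2$ avoid $\Gamma_3$, so they use $\Gamma_2$. This proves the claim.

Assign to each request $(j,t)$ the item of the same color. This item has label $j$. It is not adjacent to the request, so it is among the first $t$ items of the relevant order. Distinct requests of one order receive distinct items. Thus the labeling is good.

Conversely, take a good labeling. Give the items distinct colors, and let $\Gamma_j$ be the set of colors of the items of label $j$. Give each request the color of the item assigned to it. Color $X_1$ with $\Gamma_1$, color $Y_2$ with $\Gamma_2$, and color each of $X_3$ and $Y_3$ with $\Gamma_3$. A request of label $j$ has no neighbor in a set $X_j$ or $Y_j$, and $X_3$ is anticomplete to $Y_3$. So the coloring is proper.
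\end{proof}

Some vertices of $G_0$ have no neighbor in an adjacent clique, so $G_0$ is not yet a buoy. Let $G$ be obtained by adding new vertices $x^*,a^*,b^*,c^*$ to the bags $X,A,B,C$, respectively. Each new vertex is adjacent to all other vertices, old and new, of its own bag and of the two neighboring bags. In the next proof, the letters $X,A,B,C,Y$ still denote the sets of old vertices.

\begin{lemma}\label{lem:G}
The graph $G$ is a $(C_4,5K_1)$-free $5$-buoy. It is $(4N+2)$-colorable if and only if $G_0$ is $4N$-colorable.
\end{lemma}
\begin{proof}
Every bag has a vertex complete to both neighboring bags, except for the bag $Y$. In $Y$, the set $Y_2$ is complete to $X\cup\{x^*\}$ and the set $Y_3$ is complete to $C\cup\{c^*\}$. So $G$ is a $5$-buoy.

In $G_0$, the neighborhoods in $B$ of the requests of one order are final segments of that order. The neighborhoods in $X$ of the vertices of $A$ are $\emptyset$, $X_3$ and $X$. The neighborhoods in $Y$ of the vertices of $C$ are $Y_3$ and $Y$. The neighborhoods in $X$ of the vertices of $Y$ are $X_1$ and $X$. So consecutive bags are nested, and the new vertices preserve this. By Observation~\ref{obs:square}, $G$ is $C_4$-free.

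A stable set of size five would have one vertex in each bag. Its vertex in $Y$ has a non-neighbor in $X\cup\{x^*\}$, so it lies in $Y_3$. But $Y_3$ is complete to $C\cup\{c^*\}$. Hence $G$ is $5K_1$-free.

A $4N$-coloring of $G_0$ extends to $G$ by giving one new color to $a^*,c^*$ and another to $x^*,b^*$. Conversely, take a $(4N+2)$-coloring of $G$. The cliques $B\cup\{b^*,a^*\}$ and $B\cup\{b^*,c^*\}$ have size $4N+2$, so $a^*$ and $c^*$ have the same color. The cliques $A\cup\{a^*,b^*\}$ and $A\cup\{a^*,x^*\}$ have size $4N+2$, so $b^*$ and $x^*$ have the same color. These two colors differ, since $a^*b^*$ is an edge. Every old vertex has a neighbor in $\{a^*,c^*\}$ and a neighbor in $\{x^*,b^*\}$. So $G_0$ is colored with the other $4N$ colors.
\end{proof}

The graph $G$ has $16N+4$ vertices. Lemmas~\ref{lem:label}, \ref{lem:G0} and~\ref{lem:G}, together with Theorem~\ref{thm:cch}(i), prove Theorem~\ref{thm:color}. It remains to prove Corollary~\ref{cor:H}.

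\medskip
\begin{proof}
For every fixed $g$, both vertex coloring and edge coloring are NP-complete for graphs of girth at least $g$ \cite{KL}. The first statement covers every $H$ that contains a cycle. Line graphs of graphs of girth at least five are ($C_4$, claw)-free, so the second covers every forest $H$ with a vertex of degree at least three. These two cases are known \cite{KKTW}. Theorem~\ref{thm:color} covers every $H$ with a stable set of size five. Finally, a disjoint union of paths on at least nine vertices has such a stable set.
\end{proof}

\section{Conclusion and open problems}\label{sec:conclusion}

We have shown that \textsc{Clique Cover} is NP-complete for even-hole-free graphs, although each atom in our construction is a clique or lies in a very simple buoy. The difficulty comes entirely from the way the atoms overlap in one clique, and it disappears when pans are forbidden. Our reduction separates $\theta\le nh$ from $\theta\ge nh+1$, so it gives no constant-factor inapproximability. This suggests the following question.

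\begin{problem}
Does minimum clique cover have a polynomial-time approximation scheme on even-hole-free graphs?
\end{problem}

For fixed $k$, one can decide whether an even-hole-free graph has $\theta\le k$ by trying all $n^{O(k)}$ choices of $k$ maximal cliques.

\begin{problem}
Is \textsc{Clique Cover} fixed-parameter tractable in $k$ on even-hole-free graphs?
\end{problem}

By Corollary~\ref{cor:H}, only finitely many graphs $H$ can give a polynomial case of coloring $(C_4,H)$-free graphs, unless P $=$ NP. Our construction does not decide any of these. In particular, it does not decide the two cases that lie between the algorithm of \cite{GHP} for $(C_4,P_6)$-free graphs and the hardness for $(C_4,P_9)$-free graphs.

\begin{problem}
Determine the complexity of \textsc{Coloring} for $(C_4,P_7)$-free graphs and for $(C_4,P_8)$-free graphs.
\end{problem}

\end{document}
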